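\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Matching compound kernel estimates for distribution densities of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove upper and lower compound kernel estimates for the density of a L\'evy process in $\rd$ with the same kernel on both sides. The two bounds hold on the whole space and differ only by a factor $e^{\pm\eps}$ and by the change $t\mapsto(1\pm\eps)t$ in the kernel, where $\eps>0$ is arbitrary. The L\'evy measure may be singular, non-symmetric and anisotropic. In the symmetric case we obtain a formula with uniformly small relative error. We also show that a directional form of the Knopova--Kulik condition is equivalent to an on-diagonal estimate and to a global parabolic Harnack inequality.
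\end{abstract}

\section{Introduction}

Sharp two-sided estimates for the transition density $p_t(x)$ of a L\'evy process are known for several classes of processes. These include isotropic unimodal processes \cite{BGR}, processes whose L\'evy measure is controlled by a radial profile \cite{KS15,KS17,Sz,GS21}, and classes of subordinators and spectrally positive processes \cite{GLT,CK,Le}. For an irregular L\'evy measure the order of $p_t(x)$ as $t\to0$ may change from point to point \cite{Pi}, so radial bounds cannot be sharp. To cover such measures, Knopova and Kulik \cite{KK13} introduced \emph{compound kernel estimates}, in which $p_t$ is compared with the convolution of a kernel and the compound Poisson law of the large jumps.

The assumption of \cite{KK13} is that two truncated second moments $\psi^L$ and $\psi^U$ of the L\'evy measure are comparable. Under it, in dimension one, $\max_xp_t(x)\asymp\rho_t:=(\RE\psi)^{-1}(1/t)$, where $\psi$ is the characteristic exponent. Moreover, $p_t$ satisfies upper and lower compound kernel estimates with the respective kernels
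\begin{equation}\label{old}
c_1\rho_te^{-c_2\rho_t|x|}\qquad\text{and}\qquad c_3\rho_t\I_{\rho_t|x-x_t|\le c_4},
\end{equation}
where $x_t$ is an implicitly defined point. Knopova \cite{Kn} extended this to processes in $\rd$ which spread at the same rate in all directions. Grzywny and Szczypkowski \cite{GS20} showed that her assumption is equivalent to the isotropic on-diagonal bound and gave further lower bounds. They point out that processes with different rates in different directions are outside their framework. The exponent in the upper kernel can be improved by a logarithmic factor \cite{KK13,KS15}. Even so, the two kernels do not match: one is positive everywhere and the other has compact support.

In this paper we close that gap. Let $I_t$ be the Legendre transform of the cumulant function of the small jumps, $\gamma_t$ the corresponding Gaussian normalizing constant, $P_t$ the law of the large jumps, and $b_t$ the drift. Our main result, Theorem~\ref{t-main}, states that for every $\eps\in(0,1)$ and a suitable cut-off between small and large jumps,
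\[
e^{-\eps}\gamma_t\,\big(e^{-I_{(1-\eps)t}}*P_t\big)(x)\le p_t(x+b_t)\le
e^{\eps}\gamma_t\,\big(e^{-I_{(1+\eps)t}}*P_t\big)(x),\qquad x\in\rd .
\]
The assumptions are also weaker than those of \cite{KK13,Kn}. It is enough that $\psi^L$ and $\psi^U$ be comparable along each direction, with no comparison between different directions. Even this is needed only to keep the expected number of large jumps bounded; the estimate itself requires just a logarithmic growth condition. The directional condition is equivalent to an on-diagonal bound (Theorem~\ref{t-diag}), which extends the characterization in \cite{GS20} to the anisotropic case. It is also equivalent to a Harnack inequality (Theorem~\ref{t-har}). For symmetric L\'evy measures the change of time can be removed (Theorem~\ref{t-sym}); in general it cannot (Example~\ref{ex-time}).

The proofs rest on exponential tilting, as in the saddle point method of Daniels \cite{Da}. For L\'evy processes with exponential moments, this method gave upper bounds in the symmetric case \cite{KnS}, and exact one-dimensional asymptotics as $t+x\to\infty$, $t\ge t_0$, under Cram\'er-type conditions \cite{KK11}; see \cite{GLT,Le} for one-sided jumps. The obstacle in our setting is that a large tilt may destroy the very jumps which make the law smooth. We avoid it by setting aside a small fraction of the process, which is left untilted and supplies the smoothing. Several other ingredients are borrowed. The Gaussian approximation of small jumps comes from \cite{AR,CR}, and matrix normalization under a directional condition was studied for random walks by Griffin \cite{Gr}. The use of positive definiteness in Lemma~\ref{l-llt} follows Esseen \cite{Es}, and the weighted $L^2$ step in Lemma~\ref{l-up} is in the spirit of Davies \cite{Dav}.

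Section~\ref{main} contains the notation and the statements, Section~\ref{proofs} the proofs, and Section~\ref{exa} examples on the scope and sharpness of the results.

\section{Main results}\label{main}

\subsection{Notation, assumptions, and on-diagonal bounds}

Let $Z_t$ be a L\'evy process in $\rd$ with $Ee^{i\xi\cdot Z_t}=e^{-t\psi(\xi)}$, where
\[
\psi(\xi)=-ib\cdot\xi+\tfrac12\xi\cdot Q\xi+\int_\rd\big(1-e^{i\xi\cdot u}+i\xi\cdot u\I_{|u|<1}\big)\mu(du).
\]
A Gaussian component is allowed. As in \cite{KK13,Kn}, put
\[
\psi^L(\xi):=\xi\cdot Q\xi+\int_{|\xi\cdot u|\le1}(\xi\cdot u)^2\mu(du),\qquad
\psi^U(\xi):=\xi\cdot Q\xi+\int_\rd\big((\xi\cdot u)^2\wedge1\big)\mu(du),
\]
so that $\frac14\psi^L\le\RE\psi\le2\psi^U$. We consider the following condition.

\begin{itemize}
\item[\textbf{A.}] There are $\beta>1$ and $r_0\ge0$ such that $0<\psi^U(\xi)\le\beta\psi^L(\xi)$ whenever $|\xi|>r_0$.
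\end{itemize}

The assumptions of \cite{KK13} give \textbf{A} with $d=1$ and $r_0=0$. In \cite{Kn}, and in the equivalent conditions of \cite[Theorem~3.1]{GS20}, one requires the stronger inequality $\sup_{|\xi|=r}\psi^U(\xi)\le\beta\inf_{|\xi|=r}\psi^L(\xi)$ for large $r$.

Under \textbf{A} we put $s_0:=\max_{|\xi|\le r_0}\psi^U(\xi)$, with the convention $1/0=\infty$. Thus for $r_0=0$ the estimates below hold for all $t>0$. Let
\[
D_s:=\{\xi\in\rd:\ \psi^U(\xi)\le s\},\qquad s>0,
\]
and let $V(s)$ be the Lebesgue measure of $D_s$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{theorem}\label{t-diag}
\begin{itemize}
\item[I.] Under condition \textbf{A}, each $Z_t$, $t>0$, has a bounded continuous density $p_t$, and
\[
\sup_{x\in\rd}p_t(x)\asymp V(1/t),\qquad 0<t<1/s_0,
\]
with constants depending only on $d$ and $\beta$.
\item[II.] Conversely, suppose that there are $C,t_0>0$ such that for $t\in(0,t_0]$ the variable $Z_t$ has a bounded density with $\|p_t\|_\infty\le CV(1/t)$. Then \textbf{A} holds.
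\end{itemize}
\end{theorem}

\subsection{Off-diagonal bounds}

We separate small jumps from large ones by an ellipsoid
\[
B=\{u\in\rd:\ |T^\top u|\le1\},
\]
where $T$ is an invertible matrix. In distribution,
\begin{equation}\label{decomp}
Z_t=\bar Z_t+\hat Z_t+b_t,\qquad b_t:=tb+t\int u\big(\I_B(u)-\I_{|u|<1}\big)\mu(du),
\end{equation}
with independent summands. The variable $\bar Z_t$ has characteristic exponent $t\psi_B$, where
\[
\psi_B(\xi):=\tfrac12\xi\cdot Q\xi+\int_B\big(1-e^{i\xi\cdot u}+i\xi\cdot u\big)\mu(du),
\]
and $\hat Z_t$ has the law
\[
P_t:=e^{-\Lambda_t(\rd)}\sum_{m=0}^\infty\frac1{m!}\Lambda_t^{*m},\qquad \Lambda_t(du):=t\I_{u\notin B}\,\mu(du).
\]
Our kernel is built from the function
\[
K_B(\theta):=\tfrac12\theta\cdot Q\theta+\int_B\big(e^{\theta\cdot u}-1-\theta\cdot u\big)\mu(du)
\]
and its Hessian at zero, $\Sigma_B:=Q+\int_Buu^\top\mu(du)$. Namely, put
\[
I_t(x):=\sup_{\theta\in\rd}\big(\theta\cdot x-tK_B(\theta)\big)\in[0,\infty],\qquad
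\gamma_t:=\det(2\pi t\Sigma_B)^{-1/2}.
\]
All these objects depend on $B$. When several times occur in one formula, the same $B$ is used for all of them.

\begin{definition}
Let $N>0$. The ellipsoid $B$ is \emph{$N$-admissible at time $t$} if
\[
t\RE\psi_B(T\eta)\ge N\ln(1+|\eta|^2),\qquad\eta\in\rd .
\]
\end{definition}

There is an intrinsic way to choose $B$. Suppose that $D_s$ is bounded, which is the case under \textbf{A}. Among all matrices with columns in $D_s$, let $T_s$ be one with the largest $|\det T_s|$, as in the construction of an Auerbach basis. Put $B_s:=\{u:|T_s^\top u|\le1\}$.

\begin{theorem}\label{t-main}
There is a constant $C_0=C_0(d)\ge2$ such that the following holds for every $\eps\in(0,1)$ and $N:=C_0^2\eps^{-2}$.
\begin{itemize}
\item[I.] If $B$ is $N$-admissible at time $t$, then $Z_t$ has a bounded continuous density, and for all $x\in\rd$
\begin{equation}\label{sandwich}
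e^{-\eps}\gamma_t\int e^{-I_{(1-\eps)t}(x-y)}P_t(dy)\le p_t(x+b_t)\le
e^{\eps}\gamma_t\int e^{-I_{(1+\eps)t}(x-y)}P_t(dy).
\end{equation}
\item[II.] Under condition \textbf{A} there is $C_1=C_1(d,\beta)\ge1$ such that for all $M\ge C_1\eps^{-2}$ and $0<t<M/s_0$ the ellipsoid $B=B_{M/t}$ is $N$-admissible at time $t$. Hence \eqref{sandwich} holds. Moreover,
\[
\Lambda_t(\rd)\le dM,\qquad \gamma_t\asymp M^{-d/2}V(M/t),
\]
with constants depending only on $d$ and $\beta$.
\end{itemize}
\end{theorem}

Any bounded time interval is covered by taking $M$ large. The order $\eps\asymp N^{-1/2}$ is optimal, see Example~\ref{ex-rate}.

\begin{remark}
Kernels of the form \eqref{old} are recovered from crude bounds on $I_t$. In the setting of statement II with $\eps\le1/2$, we show in Section~\ref{s-main} that, with $y=T_{M/t}^\top x$,
\begin{equation}\label{crude}
I_{(1+\eps)t}(x)\ge|y|\ln(1+|y|)-2dM|y|,\qquad I_{(1-\eps)t}(x)\le1\ \text{ if }|y|\le1 .
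\end{equation}
In the setting of \cite{KK13} one has $|T_{M/t}|\asymp\rho_t$ for fixed $M$. So \eqref{sandwich} contains the estimates of that paper, for a cut-off which differs from theirs by a bounded factor, and without the implicit shift $x_t$.
\end{remark}

\subsection{Extensions and corollaries}

If the small jumps are symmetric up to a constant factor, a single formula describes $p_t$ everywhere.

\begin{theorem}\label{t-sym}
There are constants $N_0$ and $C$, depending only on $d$, with the following property. Let $B$ be $N$-admissible at time $t$, and let $\mu(-H)\ge\kappa\mu(H)$ for all Borel $H\subset B$, where $\kappa\in(0,1]$ and $\kappa N\ge N_0$. Then for each $x\in\rd$ the equation $t\nabla K_B(\theta)=x$ has a unique solution $\theta_x$, and the kernel
\[
k_t(x):=\det\big(2\pi t\nabla^2K_B(\theta_x)\big)^{-1/2}e^{-I_t(x)}
\]
satisfies
\[
\sup_{x\in\rd}\left|\frac{p_t(x+b_t)}{(k_t*P_t)(x)}-1\right|\le\frac{C}{\kappa N}.
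\]
\end{theorem}

Since the two sides of \eqref{sandwich} have the same form, one can compare the density with itself at a later time. Write $D_s^\circ:=\{w:\ |\xi\cdot w|\le1\text{ for all }\xi\in D_s\}$.

\begin{theorem}\label{t-har}
For any L\'evy process in $\rd$ the following are equivalent.
\begin{itemize}
\item[(i)] Condition \textbf{A} holds.
\item[(ii)] There are $N,C,t_0>0$ such that at each time $t\in(0,t_0]$ there is an $N$-admissible ellipsoid with $\Lambda_t(\rd)\le C$.
\item[(iii)] There are $\delta,C,t_0>0$ and vectors $z_t$ such that for $t\in(0,t_0]$ the variable $Z_t$ has a bounded continuous density, and
\begin{equation}\label{harnack}
p_t(x)\le Cp_{2t}(x+z_t+w),\qquad x\in\rd,\quad w\in\delta D_{1/t}^\circ .
\end{equation}
\end{itemize}
\end{theorem}

Integrating \eqref{harnack} gives a parabolic Harnack inequality for the functions $(t,x)\mapsto Ef(x+Z_t)$, $f\ge0$. For the fractional Laplacian such inequalities are known, see \cite{WZ}. The global nature of \eqref{harnack} matters: the local Harnack inequality fails for a vector of independent symmetric stable processes \cite{BC}, although this process satisfies \textbf{A}.

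\section{Proofs}\label{proofs}

\subsection{Auxiliaries}

We begin with the sets $D_s$. The function $\psi^U$ is continuous, and $\psi^U(\lambda\xi)\le\psi^U(\xi)$ for $|\lambda|\le1$. By Minkowski's inequality $\sqrt{\psi^U}$ is subadditive. Therefore
\begin{equation}\label{box}
\xi_1,\dots,\xi_d\in D_s,\quad |c_j|\le1\quad\Longrightarrow\quad\sum_jc_j\xi_j\in D_{d^2s}.
\end{equation}
Let $D_s$ be bounded. It is a compact neighbourhood of $0$, so $T_s$ exists and is invertible. Replacing the $j$-th column of $T_s$ by $T_s\eta$ multiplies the determinant by $\eta_j$. By maximality and \eqref{box},
\begin{equation}\label{auer}
D_s\subset T_s[-1,1]^d\subset D_{d^2s},\qquad V(s)\le2^d|\det T_s|\le V(d^2s).
\end{equation}
The next lemma is a directional version of facts from \cite{KK13,GS20}.

\begin{lemma}\label{l-scal}
\textup{(a)} Let \textbf{A} hold and put $\alpha:=2/\beta$. Then $\psi^U(\lambda\xi)\ge\lambda^\alpha\psi^U(\xi)$ for $\lambda\ge1$ and $|\xi|>r_0$. All the sets $D_s$ are bounded, and $D_{ms}\subset m^{1/\alpha}D_s$ for $s>s_0$, $m\ge1$.

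\textup{(b)} Let $\psi^U(\xi)\to\infty$ as $|\xi|\to\infty$. Suppose that for some $\lambda>1$ one has $\psi^U(\lambda\xi)\ge2\psi^U(\xi)$ whenever $\psi^U(\xi)$ is large enough. Then \textbf{A} holds.
\end{lemma}

\begin{proof}
(a) By Fubini's theorem, $f(\lambda):=\psi^U(\lambda\xi)$ is locally absolutely continuous, and $f'(\lambda)=2\psi^L(\lambda\xi)/\lambda\ge\alpha f(\lambda)/\lambda$ for almost all $\lambda\ge1$. This gives the first claim. The second follows because $\psi^U$ has a positive minimum on the sphere $|\xi|=r_0+1$. Finally, if $\psi^U(m^{-1/\alpha}\xi)>s>s_0$, then $|m^{-1/\alpha}\xi|>r_0$, and so $\psi^U(\xi)>ms$.

(b) Splitting the integral at $|\xi\cdot u|=1$ gives $\psi^U(\lambda\xi)\le\lambda^2\psi^L(\xi)+\psi^U(\xi)$. Hence \textbf{A} holds with $\beta=\lambda^2$.
\end{proof}

\begin{lemma}\label{l-ell}
Let \textbf{A} hold, and let $s>s_0$, $T=T_s$, $B=B_s$. Then, with some $c=c(d,\beta)>0$,
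\[
\mu(B^c)\le ds,\qquad \tr(T^\top\Sigma_BT)\le ds,\qquad \RE\psi_B(T\eta)\ge cs\ln(1+|\eta|^2),\quad\eta\in\rd.
\]
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_d\in D_s$ be the columns of $T$. Outside $B$ we have $\sum_j((\xi_j\cdot u)^2\wedge1)\ge1$, so $\mu(B^c)\le\sum_j\psi^U(\xi_j)\le ds$. On $B$ we have $|\xi_j\cdot u|\le1$, so $\xi_j\cdot\Sigma_B\xi_j\le\psi^U(\xi_j)\le s$. This proves the first two bounds.

By \eqref{auer} and continuity, $\psi^U(T\eta)\ge s>s_0$ when $|\eta|_\infty=1$. Lemma~\ref{l-scal}(a) and \textbf{A} then give $\psi^L(T\eta)\ge s|\eta|_\infty^\alpha/\beta$ for $|\eta|_\infty\ge1$. Put $a:=(2d\beta)^{1/\alpha}$. For $|\eta|_\infty\ge a$,
\[
4\RE\psi_B(T\eta)\ge\psi^L(T\eta)-\mu(B^c)\ge\frac{s|\eta|_\infty^\alpha}{2\beta}\ge ds .
\]
For $0<|\eta|_\infty<a$ take $n:=\lceil a/|\eta|_\infty\rceil\le2a/|\eta|_\infty$. Since $1-\cos ny\le n^2(1-\cos y)$,
\[
\RE\psi_B(T\eta)\ge n^{-2}\RE\psi_B(nT\eta)\ge\frac{ds|\eta|_\infty^2}{16a^2}.
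\]
The last two displays imply the third bound.
\end{proof}

We now pass to laws with jumps in the unit ball. From here to the end of Section~\ref{s-low}, the constants $C$ and the constants in $O(\cdot)$ depend only on $d$, and ``$N$ is large'' means that $N$ exceeds a number depending only on $d$.

A \emph{pair} $(G,\nu)$ consists of a positive semi-definite matrix $G$ and a L\'evy measure $\nu$ carried by $\{|v|\le1\}$. It determines a centred infinitely divisible variable $X$ with characteristic exponent, cumulant function and covariance
\begin{gather*}
\Phi(\eta)=\tfrac12\eta\cdot G\eta+\int\big(1-e^{i\eta\cdot v}+i\eta\cdot v\big)\nu(dv),\\
K(\theta)=\ln Ee^{\theta\cdot X}=\tfrac12\theta\cdot G\theta+\int\phi(\theta\cdot v)\nu(dv),\qquad
S=G+\int vv^\top\nu(dv),
\end{gather*}
where $\phi(y):=e^y-1-y$. Put $R:=\RE\Phi$. Let $\cC(N)$ be the class of pairs such that
\[
R(\eta)\ge N\ln(1+|\eta|^2),\qquad\eta\in\rd .
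\]
Letting $\eta\to0$ in $R(\eta)\le\frac12\eta\cdot S\eta$, we see that such a pair satisfies
\begin{equation}\label{cov}
S\ge2N\,\mathrm{Id}.
\end{equation}
We write $\gamma:=\det(2\pi S)^{-1/2}$. If $N>d/2$, then $X$ has a bounded continuous density $q$, and $\|q\|_\infty\le(2\pi)^{-d}\int e^{-R}$.

It is essential that the next estimate needs no upper bound on $S$.

\begin{lemma}\label{l-llt}
If $N$ is large and $(G,\nu)\in\cC(N)$, then both $q(0)$ and $(2\pi)^{-d}\int e^{-R(\eta)}d\eta$ are equal to $\gamma\,(1+O(1/N))$. In particular, both lie in $[\gamma/2,2\gamma]$.
\end{lemma}

\begin{proof}
Write $\sigma:=\eta\cdot S\eta$. We have $q(0)=(2\pi)^{-d}\int e^{-R}\cos(\IM\Phi)\,d\eta$ and $\gamma=(2\pi)^{-d}\int e^{-\sigma/2}d\eta$. For $|\eta|\le1$, Taylor's formula gives
\[
R\ge\sigma/4,\qquad 0\le\sigma/2-R\le|\eta|^2\sigma,\qquad|\IM\Phi|\le|\eta|\sigma .
\]
Since $|\eta|^2\le\sigma/N$ by \eqref{cov}, on this ball
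\[
|e^{-R}-e^{-\sigma/2}|+e^{-R}\big(1-\cos(\IM\Phi)\big)\le N^{-1}(\sigma^2+\sigma^3)e^{-\sigma/4}.
\]
The integral of the right-hand side is $O(\gamma/N)$. Also $\int_{|\eta|>1}e^{-\sigma/2}d\eta\le Ce^{-N/2}\gamma$ by \eqref{cov}. It remains to prove that
\begin{equation}\label{tail}
\int_{|\eta|>1}e^{-R(\eta)}d\eta\le C2^{-N/2}\gamma .
\end{equation}

Let $\omega$ be the convolution of the indicator of $\{|\eta|\le1/2\}$ with itself, normalized so that $\int\omega=1$. It is bounded, non-negative, vanishes outside the unit ball, and its Fourier transform $\hat\omega$ is non-negative. The function $e^{-R/2}$ is the characteristic function of a probability measure $\varrho$. Hence for every $\zeta\in\rd$
\[
\int e^{-R(\eta)/2}\omega(\eta-\zeta)\,d\eta=\int e^{i\zeta\cdot y}\hat\omega(y)\varrho(dy)
\le\int\hat\omega\,d\varrho=\int e^{-R/2}\omega\,d\eta\le C\int e^{-\sigma/8}d\eta\le C\gamma .
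\]
If $N\ge2d$, $|\eta|>1$ and $|\eta-\zeta|\le1$, then
\[
e^{-R(\eta)/2}\le(1+|\eta|^2)^{-N/2}\le C2^{-N/2}(1+|\zeta|^2)^{-d}.
\]
Combining these two bounds, we get
\[
\int_{|\eta|>1}e^{-R(\eta)}\omega(\eta-\zeta)\,d\eta\le C2^{-N/2}(1+|\zeta|^2)^{-d}\gamma .
\]
Integration in $\zeta$ gives \eqref{tail}.
\end{proof}

Fix $(G,\nu)\in\cC(N)$ with $N$ large, and put
\[
h:=N^{-1/2}.
\]
The elementary inequality $\phi(y)\ge y^2/(2+|y|)$ and \eqref{cov} give
\begin{equation}\label{Klow}
K(\theta)\ge\frac{\theta\cdot S\theta}{2+|\theta|}\ge\frac{2N|\theta|^2}{2+|\theta|}.
\end{equation}
In particular, $K(\theta)\ge2N/3$ for $|\theta|\ge1$, and $K(\theta)\to\infty$ as $|\theta|\to\infty$.

The \emph{tilted pair} $(G,e^{\theta\cdot v}\nu(dv))$ has covariance $S_\theta:=\nabla^2K(\theta)$. Put $\gamma^\theta:=\det(2\pi S_\theta)^{-1/2}$. Comparing characteristic functions shows that the centred variable with this pair has the continuous density $q^\theta$ determined by
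\begin{equation}\label{tilt}
q(x)=e^{-\theta\cdot x+K(\theta)}q^\theta\big(x-\nabla K(\theta)\big),\qquad x\in\rd.
\end{equation}

Let $|\theta|\le1$. Then the tilted pair belongs to $\cC(N/e)$, and $e^{-|\theta|}S\le S_\theta\le e^{|\theta|}S$. Thus $|\ln(\gamma^\theta/\gamma)|\le d|\theta|/2$. By \eqref{Klow}, $|\theta|\le\frac h2(1+N|\theta|^2)\le h(1+K(\theta))$. Lemma~\ref{l-llt} therefore yields
\begin{equation}\label{small}
\gamma e^{-Ch(1+K(\theta))}\le q^\theta(0)\le\|q^\theta\|_\infty\le\gamma e^{Ch(1+K(\theta))},\qquad|\theta|\le1 .
\end{equation}
Finally, put $J_\lambda(x):=\sup_\theta(\theta\cdot x-\lambda K(\theta))$ for $\lambda>0$.

\subsection{Upper bounds}

\begin{lemma}\label{l-up}
There is $C'=C'(d)$ such that if $N$ is large and $\eps\ge C'h$, then
\[
q(x)\le e^\eps\gamma e^{-J_{1+\eps}(x)},\qquad x\in\rd .
\]
\end{lemma}

\begin{proof}
It suffices to show that for all $x$ and $\theta$
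\begin{equation}\label{up}
e^{\theta\cdot x}q(x)\le\gamma\exp\big(Ch+(1+Ch)K(\theta)\big).
\end{equation}
For $|\theta|\le1$ this follows from \eqref{tilt} and \eqref{small}.

Let $|\theta|>1$, and let $\nu'$ be the restriction of $\nu$ to $\{\theta\cdot v\le1\}$. Write $X=W_1+W_2+X'$ with independent summands, where $W_1$ and $W_2$ have the pair $(hG,h\nu')$, and $X'$ has the pair $((1-2h)G,\nu-2h\nu')$. Note that $Ee^{\theta\cdot X'}\le e^{K(\theta)}$.

Since $\phi(y)>1/2$ for $y>1$, we have $\nu(\theta\cdot v>1)\le2K(\theta)$. So the real part of the exponent of $W_1$ is at least $hR-4hK(\theta)$. By Lemma~\ref{l-llt} applied to $(hG,h\nu)\in\cC(\sqrt N)$, the variable $W_1$ has a continuous density $f$ with
\[
\|f\|_\infty\le2h^{-d/2}\gamma e^{4hK(\theta)} .
\]
Comparing second derivatives gives $\phi(2y)\le4e\,\phi(y)$ for $y\le1$. Hence $Ee^{2\theta\cdot W_1}\le e^{11hK(\theta)}$. By the Cauchy--Schwarz inequality, for every $z$,
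\[
e^{\theta\cdot z}(f*f)(z)\le\int e^{2\theta\cdot y}f(y)^2dy\le\|f\|_\infty Ee^{2\theta\cdot W_1}\le2h^{-d/2}\gamma e^{15hK(\theta)} .
\]
As $q(x)=E(f*f)(x-X')$, we obtain
\[
e^{\theta\cdot x}q(x)\le2h^{-d/2}\gamma e^{(1+15h)K(\theta)} .
\]
By \eqref{Klow}, $hK(\theta)\ge2\sqrt N/3$, so $2h^{-d/2}\le e^{hK(\theta)}$ for large $N$. This proves \eqref{up}.
\end{proof}

\subsection{Lower bounds}\label{s-low}

\begin{lemma}\label{l-low}
There is $C'=C'(d)>1$ such that if $N$ is large and $C'h\le\eps<1$, then
\[
q(x)\ge e^{-\eps}\gamma e^{-J_{1-\eps}(x)},\qquad x\in\rd .
\]
\end{lemma}

\begin{proof}
We may assume that $J_{1-\eps}(x)<\infty$. It suffices to find one $\theta$ such that
\begin{equation}\label{low}
q(x)\ge\gamma\exp\big(-Ch-\theta\cdot x+(1-Ch)K(\theta)\big).
\end{equation}

\emph{Step 1: choice of the tilt.} For $\lambda>1-\eps$,
\[
\theta\cdot x-\lambda K(\theta)\le J_{1-\eps}(x)-(\lambda-1+\eps)K(\theta)\to-\infty,\qquad|\theta|\to\infty .
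\]
So the suprema defining $J_1(x)$ and $J_{1-h}(x)$ are attained, at points $\theta_1$ and $\theta$ respectively. They satisfy
\[
\nabla K(\theta_1)=x=(1-h)\nabla K(\theta).
\]
If $|\theta_1|\le1$, then \eqref{low} holds at $\theta_1$ by \eqref{tilt} and \eqref{small}. Assume from now on that $|\theta_1|>1$. Adding the inequalities
\[
\theta\cdot x-(1-h)K(\theta)\ge\theta_1\cdot x-(1-h)K(\theta_1),\qquad
\theta_1\cdot x-K(\theta_1)\ge\theta\cdot x-K(\theta),
\]
we get $K(\theta)\ge K(\theta_1)\ge2N/3$. In particular, $hK(\theta)\ge1$.

\emph{Step 2: tilting a part of $X$.} Write $X=W+X'$, where $W$ and $X'$ are independent with the pairs $(hG,h\nu)$ and $((1-h)G,(1-h)\nu)$. Let $f$ be the bounded continuous density of $W$. Let $Y$ be independent of $W$, with the pair $((1-h)G,(1-h)e^{\theta\cdot v}\nu(dv))$. The law of $x+Y$ has density $e^{\theta\cdot y-(1-h)K(\theta)}$ with respect to the law of $X'$. Therefore
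\[
q(x)=Ef(x-X')=e^{-\theta\cdot x+(1-h)K(\theta)}E\big[e^{-\theta\cdot Y}f(-Y)\big].
\]
The number $g:=Ef(-Y)$ is the density of $W+Y$ at zero. Thanks to $W$, the pair of $W+Y$ belongs to $\cC(\sqrt N)$, whatever $\theta$ is. Its covariance is $\tilde S:=hS+(1-h)S_\theta$. By Lemma~\ref{l-llt},
\[
g\ge\tilde\gamma/2,\qquad\tilde\gamma:=\det(2\pi\tilde S)^{-1/2}.
\]
Put $F(y):=(\theta\cdot y)f(y)$. Jensen's inequality for the probability weight $f(-Y)/g$ gives
\begin{equation}\label{jensen}
q(x)\ge\frac{\tilde\gamma}2\exp\Big(-\theta\cdot x+(1-h)K(\theta)+\frac{EF(-Y)}{g}\Big).
\end{equation}

\emph{Step 3: the last term in \eqref{jensen}.} Put $\tau:=(\theta\cdot S\theta)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
|\theta\cdot\nabla\Phi(\eta)|=\Big|\theta\cdot G\eta+i\int(\theta\cdot v)(1-e^{i\eta\cdot v})\nu(dv)\Big|\le\tau\sqrt{2R(\eta)} .
\]
The function $F$ is continuous and integrable. Since $2y\le e^y$, its Fourier transform satisfies
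\[
|\hat F|=h|\theta\cdot\nabla\Phi|e^{-hR}\le\sqrt h\,\tau\sqrt{2hR}\,e^{-hR}\le\sqrt h\,\tau e^{-hR/2}.
\]
Let $\tilde R$ be the real part of the exponent of $W+Y$. Then $e^{-hR(\eta)/2}|Ee^{i\eta\cdot Y}|\le e^{-\tilde R(\eta)/2}$. Fourier inversion and Lemma~\ref{l-llt}, applied to one half of the pair of $W+Y$, give
\[
|EF(-Y)|\le\sqrt h\,\tau(2\pi)^{-d}\int e^{-\tilde R/2}d\eta\le C\sqrt h\,\tau\tilde\gamma .
\]
By \eqref{cov}, $|\theta|\le h\tau$, so \eqref{Klow} gives $\tau^2\le(2+h\tau)K(\theta)$. Hence $\tau\le\sqrt{2K(\theta)}+hK(\theta)$. As $hK(\theta)\ge1$, it follows that $\sqrt h\,\tau\le3hK(\theta)$, and
\begin{equation}\label{mean}
|EF(-Y)|/g\le ChK(\theta).
\end{equation}

\emph{Step 4: the determinant.} We have $e^y\le2+2\phi(y)$ for all $y$, and $v\cdot S^{-1}v\le1/(2N)$ for $|v|\le1$. Thus
\[
\tr(S^{-1}S_\theta)=\tr(S^{-1}G)+\int(v\cdot S^{-1}v)e^{\theta\cdot v}\nu(dv)\le2d+K(\theta)/N .
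\]
The same bound holds for $\tr(S^{-1}\tilde S)$. Since $\ln\det(S^{-1}\tilde S)\le\tr(S^{-1}\tilde S)$ and $hK(\theta)\ge1$, we get $\tilde\gamma/2\ge\gamma e^{-ChK(\theta)}$. Together with \eqref{jensen} and \eqref{mean}, this proves \eqref{low}.
\end{proof}

\subsection{Proofs of Theorems~\ref{t-main} and \ref{t-sym}}\label{s-main}

Let $B$ be $N$-admissible at time $t$, and put $X:=T^\top\bar Z_t$. The pair of $X$ consists of $G=tT^\top QT$ and the image $\nu$ of $t\mu|_B$ under $T^\top$. It belongs to $\cC(N)$, and
\[
K(\theta)=tK_B(T\theta),\quad S=tT^\top\Sigma_BT,\quad J_\lambda(T^\top x)=I_{\lambda t}(x),\quad\gamma_t=|\det T|\,\gamma .
\]
For $N>d/2$, decomposition \eqref{decomp} shows that $Z_t$ has the bounded continuous density given by
\begin{equation}\label{conv}
p_t(x+b_t)=|\det T|\int q\big(T^\top(x-y)\big)P_t(dy).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t-main}]
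I. We have $\eps=C_0h$ and $N\ge C_0^2$. If $C_0$ is large enough, Lemmas~\ref{l-up} and \ref{l-low} apply. Inserting them into \eqref{conv} gives \eqref{sandwich}.

II. Apply Lemma~\ref{l-ell} with $s=M/t>s_0$. It shows that $B_{M/t}$ is $cM$-admissible at time $t$, that $\Lambda_t(\rd)\le dM$, and that $\tr S\le dM$. So we may take $C_1=\max(1,C_0^2/c)$. By \eqref{cov}, the eigenvalues of $S$ lie in $[2cM,dM]$, whence $\gamma\asymp M^{-d/2}$. Finally, $|\det T_s|\asymp V(s)$ by \eqref{auer} and Lemma~\ref{l-scal}(a).
\end{proof}

Let us verify \eqref{crude}. The function $\phi(y)/y^2$ is increasing, so $K(\theta)\le(\tr S)\phi(|\theta|)\le dM(e^{|\theta|}-1)$. Taking $\theta$ in the direction of $y$ with $|\theta|=\ln(1+|y|)$ gives the first inequality. The second follows from \eqref{Klow}, which for $N\ge4$ gives
\begin{equation}\label{near}
I_{\lambda t}(w)\le\sup_{r\ge0}\Big(r-\frac{4Nr^2}{5(2+r)}\Big)\le1,\qquad w\in B,\quad\lambda\ge2/5 .
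\end{equation}

\begin{proof}[Proof of Theorem~\ref{t-sym}]
Let $f\ge0$ be an even function. By assumption, $\int fe^{\theta\cdot v}d\nu\ge\kappa\int fe^{\pm\theta\cdot v}d\nu$ for both signs. Averaging, we get
\[
\int fe^{\theta\cdot v}d\nu\ge\kappa\int f\cosh(\theta\cdot v)\,d\nu\ge\kappa\int f\,d\nu .
\]
With $f(v)=1-\cos(\eta\cdot v)$, this shows that the tilted pair belongs to $\cC(\kappa N)$ for every $\theta\in\rd$. By \eqref{cov}, $K$ is strongly convex, so $\nabla K$ is a bijection of $\rd$. For $x=\nabla K(\theta)$, formula \eqref{tilt} and Lemma~\ref{l-llt} give
\[
q(x)=\gamma^\theta e^{-J_1(x)}\big(1+O(1/(\kappa N))\big).
\]
In the original variables, $|\det T|\,q(T^\top x)=k_t(x)(1+O(1/(\kappa N)))$ uniformly in $x$. It remains to use \eqref{conv}.
\end{proof}

\subsection{Proofs of Theorems~\ref{t-diag} and \ref{t-har}}

\emph{Consequences of} \textbf{A}. The density exists for each $t>0$ by Theorem~\ref{t-main} with $M>ts_0$. Now let $t<1/s_0$, $\eps=1/5$, $M=25C_1$ and $B=B_{M/t}$. Statement (ii) of Theorem~\ref{t-har} is contained in Theorem~\ref{t-main}.II. Since $I_{\lambda t}\ge0$, $I_{\lambda t}(0)=0$ and $P_t(\{0\})\ge e^{-dM}$, estimate \eqref{sandwich} gives
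\[
e^{-1-dM}\gamma_t\le p_t(b_t)\le\sup_xp_t(x)\le e\gamma_t .
\]
Moreover, $\gamma_t\asymp V(M/t)\asymp V(1/t)$ by Lemma~\ref{l-scal}(a). This proves Theorem~\ref{t-diag}.I.

The same $B$ is $N$-admissible at time $2t$. For this $B$ we have $b_{2t}=2b_t$, $\gamma_{2t}=2^{-d/2}\gamma_t$ and $P_{2t}=P_t*P_t\ge e^{-dM}P_t$. By the definition of $I_t$ and \eqref{near},
\[
I_{8t/5}(x+w)\le I_{6t/5}(x)+I_{2t/5}(w)\le I_{6t/5}(x)+1,\qquad w\in B .
\]
The upper bound in \eqref{sandwich} at time $t$ and the lower bound at time $2t$ now give
\[
p_t(x+b_t)\le Cp_{2t}(x+w+2b_t),\qquad x\in\rd,\quad w\in B .
\]
The columns of $T_{M/t}$ lie in $M^{1/\alpha}D_{1/t}$, so $\delta D_{1/t}^\circ\subset B$ for $\delta=d^{-1/2}M^{-1/\alpha}$. This proves (iii) with $z_t=b_t$.

\medskip
\emph{Theorem~\ref{t-diag}.II and the implication} (iii)$\Rightarrow$(i). In both cases $p_t$ is bounded for $t\le t_0$. Put $s=1/t$. By Plancherel's identity and $\RE\psi\le2\psi^U$,
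\begin{equation}\label{planch}
\|p_t\|_\infty\ge\int p_t^2\,dx=(2\pi)^{-d}\int e^{-2t\RE\psi}d\xi\ge(2\pi)^{-d}e^{-4m}V(ms),\qquad m>0 .
\end{equation}
So $V$ is finite everywhere. Each sublevel set of $\psi^U$ contains a ball around $0$. If one of them were unbounded, \eqref{box} would give parallelepipeds of arbitrarily large volume inside another. Hence they are all bounded, that is, $\psi^U(\xi)\to\infty$ as $|\xi|\to\infty$.

We claim that in both cases
\begin{equation}\label{det}
\|p_{1/s}\|_\infty\le C|\det T_s|,\qquad s\ge1/t_0 .
\end{equation}
In the first case this follows from \eqref{auer}. In the second, \eqref{auer} shows that $\delta D_s^\circ$ contains the set $\{w:|T_s^\top w|_1\le\delta\}$, whose volume is $(2\delta)^d/(d!\,|\det T_s|)$. Integrating \eqref{harnack} over this set gives \eqref{det}.

Let $\xi=T_s\eta\in D_{2d^2s}$, and replace the $j$-th column of $T_s$ by $\xi$. By \eqref{box}, the new matrix maps $[-1,1]^d$ into $D_{2d^4s}$. Using \eqref{planch} and \eqref{det}, we get
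\[
2^d|\eta_j||\det T_s|\le V(2d^4s)\le C|\det T_s| .
\]
So $|\eta|_\infty\le\lambda$ for some $\lambda>1$ independent of $s$. By \eqref{auer}, $D_{2d^2s}\subset\lambda D_{d^2s}$ for all $s\ge1/t_0$. In other words, $\psi^U(\xi)>d^2s$ implies $\psi^U(\lambda\xi)>2d^2s$. Letting $d^2s\uparrow\psi^U(\xi)$, we obtain $\psi^U(\lambda\xi)\ge2\psi^U(\xi)$ whenever $\psi^U(\xi)>d^2/t_0$. Lemma~\ref{l-scal}(b) gives \textbf{A}.

\medskip
\emph{The implication} (ii)$\Rightarrow$(i). Since $2\psi^U\ge\RE\psi_B$, admissibility implies that $\psi^U(\xi)\to\infty$ as $|\xi|\to\infty$. Let $C$ be the constant in (ii), and let $\psi^U(\xi)\ge(C+1)/t_0$. Put $t:=(C+1)/\psi^U(\xi)$, and take $B$ and $T$ from (ii). From $\psi^U(\xi)\le\xi\cdot\Sigma_B\xi+\mu(B^c)$ we get $t\,\xi\cdot\Sigma_B\xi\ge1$.

Put $\lambda_1:=\sqrt{2C+2}$, and choose $\lambda\ge\lambda_1$ with $\frac N2\ln(1+\lambda^2/\lambda_1^2)\ge2C+2$. If $\lambda_1|T^{-1}\xi|\le1$, then $|\lambda_1\xi\cdot u|\le1$ on $B$, and
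\[
t\psi^U(\lambda\xi)\ge t\psi^U(\lambda_1\xi)\ge\lambda_1^2\,t\,\xi\cdot\Sigma_B\xi\ge2C+2 .
\]
Otherwise admissibility gives $t\psi^U(\lambda\xi)\ge\frac N2\ln(1+\lambda^2/\lambda_1^2)\ge2C+2$. In both cases $\psi^U(\lambda\xi)\ge2\psi^U(\xi)$, and Lemma~\ref{l-scal}(b) applies. \qed

\section{Examples}\label{exa}

The first two examples lie outside the assumptions of \cite{KK13,Kn}.

\begin{example}
Let $\upsilon\in(0,2)$, and let $m\ne0$ be a locally finite measure on $\real\setminus\{0\}$ with $m(2H)=2^{-\upsilon}m(H)$ for Borel sets $H$. For instance, $m=\sum_{n\in\mathbb Z}2^{n\upsilon}\delta_{2^{-n}}$. Let $Q=0$, and let $\mu$ be the image of $m$ under $r\mapsto u(r):=(r,r^2,\dots,r^d)$.

Replacing $\xi$ by $\mathrm{diag}(2,4,\dots,2^d)\xi$ multiplies both $\psi^L$ and $\psi^U$ by $2^\upsilon$. So it is enough to check \textbf{A} on the shell $1\le|\xi|\le2^d$. There $\psi^U$ is bounded, and $\psi^L(\xi)\ge\int_{|r|\le r_1}(\xi\cdot u(r))^2m(dr)$ for some small $r_1>0$. This quadratic form is positive definite, because a non-zero polynomial has finitely many roots. Thus \textbf{A} holds with $r_0=0$.

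Consequently, \eqref{sandwich} and \eqref{harnack} hold for all $t>0$. Since $V(2^\upsilon s)=2^{d(d+1)/2}V(s)$, Theorem~\ref{t-diag} gives
\[
\sup_xp_t(x)\asymp t^{-d(d+1)/(2\upsilon)} .
\]
Along the $j$-th axis $\psi^U(\xi)\asymp|\xi|^{\upsilon/j}$, so for $d\ge2$ the condition of \cite{Kn,GS20} fails.
\end{example}

\begin{example}
Let $d=1$ and $\mu(du)\ge\ell(u)u^{-1}du$ on $(0,1)$, where $\ell\ge0$ and $\ell(u)\to\infty$ as $u\to0$, however slowly. Nothing else is assumed about $\mu$. Inspecting $\eta\to0$ and $|\eta|\to\infty$, we see that
\begin{equation}\label{cin}
\int_0^1\frac{1-\cos\eta v}{v}\,dv\ge c\ln(1+\eta^2).
\end{equation}
Hence for $r<1$ the interval $[-r,r]$ is $N$-admissible at time $t$ with $N=ct\inf_{(0,r]}\ell$. So for any $t$ and $\eps$, estimate \eqref{sandwich} holds with $B=[-r,r]$ and $r$ small enough. Condition \textbf{A} may fail here. For $Q=0$ and $\mu(du)=\ln(1/u)u^{-1}\I_{0<u<1}du$ we have $\psi^U(\xi)\asymp\ln^2|\xi|$ at infinity, whereas \textbf{A} forces power growth.
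\end{example}

The last two examples concern sharpness. In both, $d=1$, $Q=0$ and $B=[-1,1]$.

\begin{example}\label{ex-time}
Let $\mu(du)=|u|^{-3/2}\I_{u<0}\,du+w\delta_1(du)$ with $w\in(0,1]$. Condition \textbf{A} holds with $r_0=0$ and $\beta$ independent of $w$. Given $N$, by \eqref{cin} we can fix $t$ so that $B$ is $N$-admissible for all $w$. The constants below depend on $t$ but not on $w$.

We have $Z_t-b_t=\Pi-Y+2t-wt$, where $\Pi$ is Poisson with mean $wt$ and $Y\ge0$ is an independent $\frac12$-stable variable. At the point $x=2t-wt+1/2$,
\[
p_t(x+b_t)\le C\,P(\Pi\ge1)\le Cw .
\]
On the other hand,
\[
\theta x-tK_B(\theta)=\frac\theta2+t\int_0^1(1-e^{-\theta v})v^{-3/2}dv-wt(e^\theta-1).
\]
This is at most $t$ for $\theta\le0$. For $\theta\ge0$ the integral is at most $4\sqrt\theta$, so the whole expression is at most $\frac23\theta+C-wte^\theta$. Therefore $I_t(x)\le\frac23\ln(1/w)+C$, and
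\[
\gamma_t\,(e^{-I_t}*P_t)(x)\ge cw^{2/3}.
\]
Letting $w\to0$, we see that the lower bound in \eqref{sandwich} fails without the change of time, even if $e^{-\eps}$ is replaced by any positive constant depending on $N$ and $\beta$. At the saddle point $\theta_x>0$ we have $wte^{\theta_x}\le\frac12+2t$, so $K_B''(\theta_x)\le C$ and $(k_t*P_t)(x)\ge cw^{2/3}$ as well. Hence the symmetry assumption cannot be dropped from Theorem~\ref{t-sym}.
\end{example}

\begin{example}\label{ex-rate}
Let $\mu(du)=u^{-3/2}\I_{0<u\le1}\,du$, and let $t\to\infty$. Then $P_t=\delta_0$, and $B$ is $N$-admissible with $N=ct$ by \eqref{cin}. Take $\theta=t^{-1/2}$ and $x=tK_B'(\theta)$. Since $K_B''(0)=2/3$ and $K_B'''(0)=2/5$, formula \eqref{tilt} and Lemma~\ref{l-llt} give
\[
\frac{p_t(x+b_t)}{\gamma_te^{-I_t(x)}}=\Big(\frac{K_B''(0)}{K_B''(\theta)}\Big)^{1/2}\big(1+O(1/t)\big)=1-\frac{3}{10\sqrt t}+O(1/t).
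\]
Let $\eps\le1/2$. As $K_B'$ is convex and vanishes at $0$, the supremum defining $I_{(1-\eps)t}(x)$ is attained at some $\theta'\in[\theta,2\theta]$. Hence
\[
I_{(1-\eps)t}(x)\le I_t(x)+\eps tK_B(\theta')\le I_t(x)+C\eps .
\]
The lower bound in \eqref{sandwich} therefore forces $\eps\ge c'N^{-1/2}$ for some $c'>0$. The relation between $\eps$ and $N$ in Theorem~\ref{t-main} is thus optimal up to the value of $C_0$.
\end{example}

\end{document}
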